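\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\del{\partial}
\def\Rb{\overline{R}}

\title{Sandpiles, identity elements, and plane duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every element of the sandpile group of a graph is represented by a unique recurrent configuration. For the square grid, the configuration representing the identity is an intricate fractal pattern. Two regularities in it have been known experimentally since the 1990s. On a grid of even side, it has a large central square on which every site holds exactly two chips. On a grid of odd side, it is the identity of the next smaller grid with a cross inserted.

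In this paper, we prove both statements for grids of every size. We show that the side of the central square is at least a fixed fraction of the side of the grid, and that a single toppling number determines both the size of this square and every entry of the cross. The proof combines a comparison principle with the duality between crossings of a plane rectangle.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{sandpile group} of a connected graph is a finite abelian group with two standard combinatorial models. One is the set of spanning trees, on which the group acts simply transitively by rotor-routing \cite{rotor}. Chan, Glass, Macauley, Perkinson, Werner, and Yang \cite{CGMPWY} proved that for plane graphs this action commutes with duality. The trees do not display the identity of the group, which is just the element that moves none of them. The other model is Dhar's set of \emph{recurrent configurations} \cite{dhar}. There the identity is a definite arrangement of chips, and describing it is one of the oldest problems in the subject.

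The basic case is the $L\times L$ grid with its boundary wired to a sink. Write $e_L$ for its identity. Creutz \cite{creutz} computed $e_L$ and found a fractal pattern. Two exact regularities were then observed; see Dhar, Ruelle, Sen, and Verma \cite{DRSV}, and also \cite[\S7]{MN}, where they are recorded as the only ones apparent. First, $e_{2n}$ has a large central square of constant height $2$. Second, $e_{2n+1}$ is obtained from $e_{2n}$ by inserting a middle row and a middle column. Figure~\ref{fig:intro} shows a small instance of each.

The closest earlier theorem is due to Le Borgne and Rossin \cite{LBR}. They proved that the identity of a rectangle has a central band of height $2$ if the aspect ratio is at least $(2+3\sqrt2)/2$. Pegden and Smart \cite{PS1,PS2} and Levine, Pegden, and Smart \cite{LPS} developed a theory of scaling limits for sandpiles, and Sportiello has described an explicit limit shape for the identity in lectures. A scaling limit does not fix the heights of individual sites, and to our knowledge neither regularity has been proved for the square.

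In this paper, we prove both. See Theorem~\ref{thm:main} for the precise statement, which also gives the size of the central square and the entries of the cross. We do not determine the asymptotic ratio of the two squares, nor the pattern away from the central square and the cross.

Section~\ref{S:prelim} contains the preliminaries, and Section~\ref{S:main} proves the main theorem. The key object is the \emph{relative height} $w$ of Definition~\ref{def:w}, an integer function that is constant on the central square. From any site, one can walk to a corner of the grid without letting $w$ exceed its initial value. By plane duality, these walks separate the horizontal sides of the grid from the vertical ones. That lets us use two incompatible one-dimensional barriers at once, and the resulting upper bound on $w$ turns out to be exact. Section~\ref{S:rect} applies the method to rectangles, and lowers the ratio of Le Borgne and Rossin to $\sqrt2$.

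Our comparison principle is a form of the least action principle of Fey, Levine, and Peres \cite{FLP}. Subtracting integer quadratics is a standard device in \cite{PS1,LPS}. The reflection argument of Lemma~\ref{lem:mono} is Alexandrov's method of moving planes, which was applied to sandpile models in \cite{AS}. The proofs use nothing from the literature beyond the facts recalled in \S\ref{subsec:group}.

\begin{figure}[h]
\[
\begin{array}{cccccccc}
0&2&1&3&3&1&2&0\\
2&2&3&3&3&3&2&2\\
1&3&\mathbf2&\mathbf2&\mathbf2&\mathbf2&3&1\\
3&3&\mathbf2&\mathbf2&\mathbf2&\mathbf2&3&3\\
3&3&\mathbf2&\mathbf2&\mathbf2&\mathbf2&3&3\\
1&3&\mathbf2&\mathbf2&\mathbf2&\mathbf2&3&1\\
2&2&3&3&3&3&2&2\\
0&2&1&3&3&1&2&0
\end{array}
\qquad\quad
\begin{array}{cccc|c|cccc}
0&2&1&3&2&3&1&2&0\\
2&2&3&3&2&3&3&2&2\\
1&3&2&2&1&2&2&3&1\\
3&3&2&2&1&2&2&3&3\\ \hline
2&2&1&1&0&1&1&2&2\\ \hline
3&3&2&2&1&2&2&3&3\\
1&3&2&2&1&2&2&3&1\\
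2&2&3&3&2&3&3&2&2\\
0&2&1&3&2&3&1&2&0
\end{array}
\]
\caption{The identities $e_8$ and $e_9$. In the notation of Theorem~\ref{thm:main}, $n=4$, $H=13$, $m=3$, $j=0$, and $k=1$.}
\label{fig:intro}
\end{figure}

\section{Preliminaries}\label{S:prelim}

\subsection{The sandpile group of a grid}\label{subsec:group}
For $a\ge2$, let
\[
I_a=\{-\tfrac{a-1}2,\,-\tfrac{a-1}2+1,\,\dots,\,\tfrac{a-1}2\}.
\]
Its elements are integers if $a$ is odd and half-integers if $a$ is even. Fix $a,b\ge2$, and put
\[
R=I_a\times I_b,\qquad \Rb=I_{a+2}\times I_{b+2},\qquad \del R=\Rb\setminus R .
\]
The elements of $\Rb$ are \emph{sites}, and two sites are \emph{neighbors} if their distance is $1$. The set $\del R$ is the union of the top, bottom, left, and right \emph{sides} of $\Rb$. The \emph{Laplacian} of a function $f$ is
\[
\Delta f(z)=\sum_{z'\sim z}\bigl(f(z')-f(z)\bigr),
\]
where $z'$ runs over the four neighbors of $z$. For a function of one variable we write $f''(x)=f(x+1)-2f(x)+f(x-1)$.

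A \emph{configuration} is a function $\sigma\colon R\to\Z$, and it is \emph{stable} if $0\le\sigma\le3$. A site with at least four chips may \emph{topple}, sending one chip to each neighbor; chips that reach $\del R$ are discarded. Two configurations are \emph{equivalent} if they differ by $\Delta f$ for some $f\colon\Rb\to\Z$ that vanishes on $\del R$. The equivalence classes form the \emph{sandpile group} of $R$.

For $F\subset R$, let $\deg_F(z)$ be the number of neighbors of $z$ in $F$. A nonempty set $F$ is \emph{forbidden} for $\sigma$ if $\sigma(z)<\deg_F(z)$ for every $z\in F$. A stable configuration is \emph{recurrent} exactly when it has no forbidden set. Every class contains exactly one recurrent configuration, and the sum of two recurrent configurations topples to the recurrent configuration in its class. See \cite{dhar} and \cite[\S2, \S4]{rotor}.

\subsection{The potential of the identity}
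Let $e$ be the recurrent configuration equivalent to $0$. There is a unique $u\colon\Rb\to\Z$ with
\[
\Delta u=e\ \text{ on }R,\qquad u=0\ \text{ on }\del R .
\]
Thus $-u(z)$ is the number of times $z$ topples when $e+e$ is stabilized to $e$. By uniqueness, $u$ is invariant under all symmetries of $R$.

\begin{lem}\label{lem:comp}
Let $\Omega\subset R$ and $f\colon\Rb\to\Z$. If $\Delta f\le3$ on $\Omega$ and $u\le f$ on $\Rb\setminus\Omega$, then $u\le f$ everywhere.
\end{lem}

\begin{proof}
Otherwise $u-f$ has a positive maximum, attained on a set $F\subset\Omega$. Off $F$, the integer function $u-f$ is smaller by at least $1$. So for $z\in F$,
\[
e(z)=\Delta f(z)+\Delta(u-f)(z)\le3-(4-\deg_F(z))<\deg_F(z),
\]
and $F$ is forbidden for $e$.
\end{proof}

Taking $f=0$ gives $u\le0$. In fact $u<0$ on $R$. Indeed, since $\Delta u\ge0$, a zero of $u$ in $R$ would spread to its neighbors and force $e=0$, and then any two neighbors in $R$ would form a forbidden set.

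Let $o=(x_o,y_o)$ be the \emph{central site}, meaning the site with both coordinates in $\{0,\frac12\}$. We call $\{x=x_o\}$ the \emph{central column}.

\begin{lem}\label{lem:mono}
The value $u(x,y)$ is nondecreasing in $|x|$ and in $|y|$. Moreover, the function $g(y)=u(x_o,y)$ satisfies $g''\le2$ on $I_b$.
\end{lem}

\begin{proof}
Fix $x_1\in I_a$ with $x_1\ge0$. Let $\rho(x,y)=(2x_1+1-x,y)$ and $\delta=u\circ\rho-u$. We claim that $\delta\le0$ on the part of $\Rb$ where $x\ge x_1+1$. This holds on $\del R$ because $u\le0$. If the claim fails, then $\delta$ has a positive maximum $M$ on that part, attained on a set $F\subset R$. Note that $\rho(F)\subset R$.

Let $z\in F$. Every neighbor of $z$ outside $F$ has $\delta\le M-1$; in particular, a neighbor in the column $x_1$ equals $\rho(z)$ and has $\delta=-M$. Hence
\[
e(\rho z)=e(z)+\Delta\delta(z)\le3-(4-\deg_F(z)),
\]
so $\rho(F)$ is forbidden. This proves the claim, and $u(x_1,y)\le u(x_1+1,y)$ follows. The argument for $y$ is the same.

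Now fix $y\in I_b$, and let $x$ be the largest coordinate with $u(x,y)=g(y)$. Since $g(y)<0$, the site $(x,y)$ lies in $R$. By monotonicity, the values of $u$ at its left, right, upper, and lower neighbors are at least $g(y)$, $g(y)+1$, $g(y+1)$, and $g(y-1)$. Thus $3\ge e(x,y)\ge1+g''(y)$.
\end{proof}

\subsection{Planar duality}\label{subsec:dual}
A \emph{path} is a sequence of sites in which consecutive sites are equal or are neighbors. In a \emph{$*$-path}, diagonal steps are allowed as well. We will use the duality between these two kinds of crossing:
\begin{quote}
\emph{In a rectangle of sites, every path from the left side to the right side shares a site with every $*$-path from the top side to the bottom side.}
\end{quote}
To see this, draw both as polygonal curves. The curves must meet, and a unit edge can meet a step of a $*$-path only if they have a common endpoint.

We apply this in the quadrant $Q=\{(x,y)\in\Rb:x,y\ge0\}$, whose lower left corner is $o$. The map $(x,y)\mapsto(|x|,|y|)$, which we call \emph{folding}, takes paths and $*$-paths in $\Rb$ to paths and $*$-paths in $Q$.

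\section{The identity element of the square}\label{S:main}

Write $\tau(i)=i(i+1)/2$. Every integer $D\ge0$ has a unique expression $D=\tau(m-1)+j$ with $0\le j<m$. Here is our main result.

\begin{thm}\label{thm:main}
Let $n\ge1$, and let $H$ be the number of times a central site topples when $e_{2n}+e_{2n}$ is stabilized. Then $H\ge\tau(n)$. Write
\[
H=\tau(n)+\tau(m-1)+j\quad\text{with }0\le j<m,\qquad\text{and put }k=n-m .
\]
\begin{enumerate}
\item[(a)] We have $k\ge\lfloor n/10\rfloor$, and $e_{2n}$ equals $2$ at every site of the central $2k\times2k$ square. If $k\ge2$, the largest centered square on which $e_{2n}$ equals $2$ has side $2k$ or $2k+2$.
\item[(b)] Deleting the middle row and the middle column of $e_{2n+1}$ leaves $e_{2n}$.
\item[(c)] The center of $e_{2n+1}$ has height $0$. For $0\le i<n$, the four sites of the middle row and column at distance $i+1$ from the center have height $1$ if $i<k$ or $i=k+j$, and height $2$ otherwise.
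\end{enumerate}
\end{thm}

The proof occupies the rest of this section. Until Lemma~\ref{lem:axis}, the rectangle $R$ is arbitrary, and we put $n_1=\lfloor a/2\rfloor$ and $n_2=\lfloor b/2\rfloor$.

To treat both parities together, define the \emph{index} of a coordinate $x$ to be
\[
\iota(x)=\max\bigl(\lceil|x|\rceil-1,\,0\bigr).
\]
So index $0$ is given to $\pm\frac12$ or to $-1,0,1$, and from there the index rises by one at each outward step. The left and right sides of $\Rb$ have $\iota(x)=n_1$, and the top and bottom have $\iota(y)=n_2$. Let $q(x)=\tau(\iota(x))$. Then $q''(x)=1$ for $x\ne0$, and $q''(0)=0$.

\begin{defn}\label{def:w}
The \emph{relative height} is the function $w\colon\Rb\to\Z$ given by
\[
w(x,y)=u(x,y)-q(x)-q(y).
\]
We write $c=w(o)=u(o)$.
\end{defn}

The function $w$ has all the symmetries of $R$, and
\begin{equation}\label{eq:lap}
e(x,y)=\Delta w(x,y)+q''(x)+q''(y).
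\end{equation}
On the left and right sides we have $w=-\tau(n_1)-q(y)$, and on the top and bottom we have $w=-\tau(n_2)-q(x)$. So along each side, $w$ is nonincreasing from the middle toward the corners. Since $q''\le1$, Lemma~\ref{lem:comp} gives the following statement for $\Omega\subset R$ and $\varphi\colon\Rb\to\Z$:
\begin{equation}\label{eq:comp}
\text{if $\Delta\varphi\le1$ on $\Omega$ and $w\le\varphi$ off $\Omega$, then $w\le\varphi$ everywhere.}
\end{equation}

\begin{lem}\label{lem:escape}
For every $p\in Q$, there is a path in $Q$ from $p$ to the upper right corner of $Q$ along which $w\le w(p)$. In particular, $w\ge-\tau(n_1)-\tau(n_2)$ on $\Rb$.
\end{lem}

\begin{proof}
Let $C$ be the set of sites that can be reached from $p$ by a path along which $w\le w(p)$. Suppose that $C\subset R$. Among the sites of $C$ where $w$ is least, choose $z=(x,y)$ with $|x|+|y|$ largest. No neighbor of $z$ has a smaller value of $w$, and each neighbor with larger $|x|+|y|$ has a strictly greater value. There are exactly $4-q''(x)-q''(y)$ neighbors of the latter kind. So \eqref{eq:lap} gives $e(z)\ge4$, which is false.

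Hence some path from $p$ to $\del R$ has $w\le w(p)$. Fold it into $Q$, and then follow the boundary to the corner.
\end{proof}

Call an integer function $\psi$ on $I_{a+2}$ a \emph{profile} if it is nonnegative, even, and nondecreasing in $|x|$, and satisfies $\psi''\le1$ on $I_a$. We write $\psi(\mathrm{end})$ for its value at the two endpoints. Profiles on $I_{b+2}$ are defined in the same way.

A profile in $x$ alone, or in $y$ alone, is an admissible barrier in \eqref{eq:comp}. Their maximum is not, because it has a convex crease. The next lemma is the heart of the proof: it says that the maximum is an upper bound nevertheless.

\begin{lem}\label{lem:key}
Let $t\in\Z$, and let $\psi_1(x)$ and $\psi_2(y)$ be profiles with
\[
t+\psi_i(\mathrm{end})\ge-\tau(n_i)\qquad(i=1,2).
\]
Let $K=\{(x,y)\in\Rb:\psi_1(x)=\psi_2(y)=0\}$. If $w(p)\le t$ for some $p\in K$, then
\[
w(x,y)\le t+\max\bigl(\psi_1(x),\psi_2(y)\bigr)\quad\text{on }\Rb .
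\]
\end{lem}

\begin{proof}
By symmetry we may assume that $p\in Q$. Let $S=\{z\in\Rb:w(z)>t\}$. No site of $S\cap\del R$ lies in $K$, because $K$ can meet a side only if the corresponding $\psi_i(\mathrm{end})$ is $0$, and then $w\le-\tau(n_i)\le t$ on that side.

We claim that no $*$-path in $S\setminus K$ joins the top or bottom side to the left or right side. Suppose that one does. Folding it gives a $*$-path in $Q\cap(S\setminus K)$ from the top side to the right side. Continue it down the right side to the bottom of $Q$. The function $w$ does not decrease along this continuation, so it stays in $S\setminus K$. On the other hand, $K$ is a centered rectangle, so we can walk from $o$ to $p$ inside $K\cap Q$, and then follow the path of Lemma~\ref{lem:escape} to the upper right corner. This gives a path from the left side of $Q$ to the right side that avoids $S\setminus K$. That contradicts \S\ref{subsec:dual}, and the claim follows.

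Say that a site of $S\setminus K$ has \emph{type $2$} if a $*$-path in $S\setminus K$ joins it to the top or bottom side, and \emph{type $1$} otherwise. Define
\[
\varphi(x,y)=
\begin{cases}
t+\psi_1(x)&\text{at sites of type 1,}\\
t+\psi_2(y)&\text{at sites of type 2,}\\
t&\text{at all other sites.}
\end{cases}
\]
We check the hypotheses of \eqref{eq:comp} for $\Omega=S\cap R$. Off $S$ we have $w\le t\le\varphi$. A site of $S$ on the top or bottom side has type $2$, so there $w\le-\tau(n_2)\le\varphi$. By the claim, a site of $S$ on the left or right side has type $1$, so there $w\le-\tau(n_1)\le\varphi$.

Now let $z\in\Omega$. To prove that $\Delta\varphi(z)\le1$, it suffices to find $i\in\{1,2\}$ such that $\varphi=t+\psi_i$ at $z$ and $\varphi\le t+\psi_i$ at the four neighbors of $z$. If $z\notin K$, let $i$ be the type of $z$. Each neighbor then either has the same type or has $\varphi=t$.

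If $z\in K$, then $\varphi(z)=t$ and both profiles vanish at $z$. A horizontal neighbor with $\varphi>t$ must have type $1$, since $\psi_2$ vanishes there. Similarly, a vertical neighbor with $\varphi>t$ must have type $2$. A horizontal and a vertical neighbor of $z$ are joined by a diagonal step, so they cannot have different types. Thus all neighbors with $\varphi>t$ have one type, and we take it for $i$; if there are none, either choice works.

So \eqref{eq:comp} gives $w\le\varphi$, which proves the lemma.
\end{proof}

Applying this upper bound at two consecutive levels turns it into an equality.

\begin{cor}\label{cor:flat}
Suppose that $0\le k_i<n_i$ and $\tau(n_i)+\tau(n_i-k_i)>-c$ for $i=1,2$. Then $w(x,y)=c$ whenever $\iota(x)\le k_1$ and $\iota(y)\le k_2$.
\end{cor}

\begin{proof}
Take $\psi_i=\tau(\max(\iota-k_i,0))$. Then $K$ is the set of sites in the statement, and the endpoint condition of Lemma~\ref{lem:key} holds for both $t=c$ and $t=c-1$. With $t=c$ and $p=o$, the lemma gives $w\le c$ on $K$. If some $p\in K$ had $w(p)\le c-1$, then the lemma with $t=c-1$ would give $w(o)\le c-1$, which is false.
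\end{proof}

To use the corollary we need a lower bound on $c$.

\begin{lem}\label{lem:depth}
Let $a\ge b$ and $N=(a+1)/2$. Then $-c\le\frac9{10}N^2$. If $a$ and $b$ are both even, then $-c\le\frac9{10}N^2-\frac14$.
\end{lem}

\begin{proof}
Consider the polynomial
\[
f(x,y)=\frac34(x^2+y^2)+\frac{3}{20N^2}(x^4-6x^2y^2+y^4)-\frac9{10}N^2 .
\]
For $|s|\le1$ we have $f(N,sN)=-\frac3{20}N^2s^2(1-s^2)\le0$. So $f\le0$ on the boundary of the square $[-N,N]^2$, and hence on the whole square, since $f_{xx}+f_{yy}=3$. In particular, $f\le u$ on $\del R$.

On $R$ we have $\Delta f=3+\frac3{5N^2}>\Delta u$, so the discrete maximum principle gives $f\le u$. Finally, $f(o)\ge-\frac9{10}N^2$ for each possible position of $o$, and
\[
f(\tfrac12,\tfrac12)=\frac38-\frac3{80N^2}-\frac9{10}N^2>\frac14-\frac9{10}N^2.\qedhere
\]
\end{proof}

We now specialize to squares, and compute $w$ exactly on the middle columns.

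\begin{lem}\label{lem:axis}
Let $a=b\in\{2n,2n+1\}$, and put $D=-c-\tau(n)$. Then $0\le D\le\tau(n)$. Write $D=\tau(m-1)+j$ with $0\le j<m$, put $k=n-m$, and define
\[
\psi(i)=0\ \ (i\le k),\qquad
\psi(k+s)=\min\bigl(\tau(s),\,\tau(s-1)+j\bigr)\ \ (1\le s\le m).
\]
Then $w(x,y)\le c+\max(\psi(\iota(x)),\psi(\iota(y)))$ on $\Rb$, and
\[
w(x,y)=c+\psi(\iota(y))\qquad\text{whenever }\iota(x)=0 .
\]
\end{lem}

\begin{proof}
We first show that $w\ge c$ on the central column. Suppose instead that $t=w(p)<c$ for a site $p\in Q$ of that column. Lemma~\ref{lem:escape} gives a path from the left side of $Q$ to the right side along which $w\le t$. Let $C$ be the set of sites that can be reached from $o$ by a path along which $w>t$. By folding and \S\ref{subsec:dual}, the set $C$ misses the top and bottom sides of $\Rb$. It is invariant under exchanging $x$ and $y$, so it misses the other two sides too. Thus $C\subset R$, and $w\le t$ at every neighbor of $C$ outside $C$. Let $\varphi$ equal $t$ on $C$ and $\max(t,w)$ elsewhere. Then \eqref{eq:comp} with $\Omega=C$ gives $w(o)\le t$, a contradiction.

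At the top of the central column we have $w=-\tau(n)$, so $D\ge0$. Lemma~\ref{lem:escape} gives $D\le\tau(n)$. Hence $k\ge-1$, and $j=0$ if $k=-1$. It follows from the definition that $\psi$ is nondecreasing, that $\psi(0)=0$ and $\psi(n)=D$, and that for $0\le i<n$,
\begin{equation}\label{eq:psi}
\psi''(i)=
\begin{cases}
0&\text{if $i<k$ or $i=k+j$,}\\
1&\text{otherwise.}
\end{cases}
\end{equation}
So $\psi\circ\iota$ is a profile. Lemma~\ref{lem:key}, with $t=c$ and $p=o$, gives the asserted upper bound. In particular, $w(x,y)\le c+\psi(\iota(y))$ when $\iota(x)=0$.

For the reverse inequality, let $h(i)=w(x_o,y)-c$, where $y$ is the positive coordinate of index $i$ and $0\le i\le n$. We know that $h\ge0$ and $h(n)=D$. Lemma~\ref{lem:mono} gives $h''(i)\le1$ for $1\le i<n$. Suppose that $\psi-h$ has a positive maximum, and let $i_1\le i_2$ be the first and last indices where it is attained. At these indices $\psi\ge1$, so $\max(k,0)<i_1\le i_2<n$.

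If $i_1=i_2$, then $(\psi-h)''(i_1)\le-2$, so $h''(i_1)\ge2$. If $i_1<i_2$, then $(\psi-h)''\le-1$ at both indices. One of them differs from $k+j$, and there $h''\ge2$ by \eqref{eq:psi}. Both cases are impossible, so $h\ge\psi$.

This proves the equality on the central column. On the other columns of index $0$ we have $q(x)=0$, so Lemma~\ref{lem:mono} shows that $w$ is at least as large there as on the central column. The equality holds on those columns as well.
\end{proof}

We are ready to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $u_L$ for the function $u$ of the $L\times L$ square. For the square of side $2n$ we have $H=-c$. So Lemma~\ref{lem:axis} gives $H\ge\tau(n)$, and its numbers $m,j,k$ are those of the theorem.

We begin with (a). Put $N=n+\frac12$, so that $\tau(n)=\frac12N^2-\frac18$. By Lemma~\ref{lem:depth},
\[
\tfrac12\bigl(m-\tfrac12\bigr)^2-\tfrac18=\tau(m-1)\le H-\tau(n)\le\tfrac25N^2-\tfrac18 .
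\]
Hence $m-\frac12<\frac9{10}N$, and so $k>N/10-1$. As $k$ is an integer, $k\ge\lfloor n/10\rfloor$.

Since $\tau(n)+\tau(m)>H$, Corollary~\ref{cor:flat} shows that $w=c$ at all sites whose indices are both at most $k$. So $\Delta w=0$ at the sites whose indices are both less than $k$. These sites form the central $2k\times2k$ square, and $e_{2n}=2$ there by \eqref{eq:lap}.

Now let $k\ge2$, and name the sites of $Q$ by their pairs of indices. If $m=1$, then $2k+2=2n$ and there is nothing more to prove. Let $m\ge2$. If $j\ge1$, then $w(0,k+1)=c+1$ by Lemma~\ref{lem:axis}, so the site $(0,k)$ has height $3$. If $j=0$, the same lemma gives
\[
w(0,k+1)=c,\qquad w(0,k+2)=c+1,\qquad w(1,k+1)\le c .
\]
When $w(1,k+1)=c$, the site $(0,k+1)$ has height $3$. When $w(1,k+1)<c$, the site $(1,k)$ has height at most $1$. In every case, a centered square of $2$'s has side at most $2k+2$.

We turn to (b) and (c). By Lemma~\ref{lem:axis}, the function $u_{2n+1}$ is the same on the columns $-1,0,1$, and by symmetry it is the same on the rows $-1,0,1$. So $u_{2n+1}(x,y)=U(\iota(x),\iota(y))$ for some function $U$ on $\{0,\dots,n\}^2$. By symmetry, $u_{2n}(x,y)=V(\iota(x),\iota(y))$ for some function $V$ on the same set.

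For any function $Y$ on $\{0,\dots,n\}^2$, let $Y^{\mathrm{even}}$ and $Y^{\mathrm{odd}}$ be its pullbacks under the index map to the squares of side $2n$ and $2n+1$. The following facts are immediate from the definition of the index.
\begin{enumerate}
\item[(i)] At a site off the middle row and column, $\Delta Y^{\mathrm{odd}}$ equals $\Delta Y^{\mathrm{even}}$ at a site with the same indices.
\item[(ii)] At a site $(0,y)$ with $y\ne0$, the value of $\Delta Y^{\mathrm{odd}}$ is the second difference of $Y^{\mathrm{even}}$ along the central column, taken at index $\iota(y)$. The middle row is analogous.
\item[(iii)] At the center, $\Delta Y^{\mathrm{odd}}=0$.
\end{enumerate}
By (i), $\Delta U^{\mathrm{even}}\le3$, so Lemma~\ref{lem:comp} gives $V\le U$. By (i)--(iii) and Lemma~\ref{lem:mono}, $\Delta V^{\mathrm{odd}}\le3$, so Lemma~\ref{lem:comp} gives $U\le V$. Hence $U=V$, and (i) is now statement (b).

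Finally, (iii) gives height $0$ at the center. On the central column of the even square we have $u_{2n}=c+q(y)+\psi(\iota(y))$. So by (ii), the site of the cross at distance $i+1$ from the center has height $1+\psi''(i)$. Statement (c) follows from \eqref{eq:psi}.
\end{proof}

\section{Rectangles}\label{S:rect}

The same tools produce central regions of height $2$ in rectangles that are long, and in rectangles that are nearly square.

\begin{thm}\label{thm:rect}
Let $a\ge b\ge2$, and let $e$ be the identity of the $a\times b$ rectangle.
\begin{enumerate}
\item[(a)] Let $r=\lceil(b+1)/\sqrt2\,\rceil$. Apart from the $r$ leftmost and the $r$ rightmost columns, $e$ equals $2$ everywhere.
\item[(b)] If $a\le1.05\,b$ and $b$ is sufficiently large, then $e(x,y)=2$ whenever $0<|x|,|y|\le b/300$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), we may assume that $a>2r$. Put $A=(a+1)/2$ and $B=(b+1)/2$. The function $P=y^2-B^2$ is integer-valued on $\Rb$. It has $\Delta P=2$, and $P\le0=u$ on $\del R$. If $u-P$ had a negative minimum, then the lexicographically last site attaining it would lie in $R$ and have $\Delta(u-P)\ge2$. That site would have height at least $4$. Hence $u\ge P$.

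Next let $f=P+\tau(\max(|x|-A+r,0))$. Then $\Delta f\le3$ on $R$, and $f\ge0$ on $\del R$ because $\tau(r)\ge B^2$. So $u\le f$ by Lemma~\ref{lem:comp}. Therefore $u=P$ for $|x|\le A-r$, and $e=2$ for $|x|\le A-r-1$.

For (b), put $k_1=k_2=\lfloor b/300\rfloor+1$. Lemma~\ref{lem:depth} gives $-c\le0.2481\,b^2+O(b)$. Since $n_1\ge n_2=\lfloor b/2\rfloor$, we have
\[
\tau(n_i)+\tau(n_i-k_i)\ge0.2483\,b^2-O(b)\qquad(i=1,2).
\]
So Corollary~\ref{cor:flat} applies when $b$ is large, and \eqref{eq:lap} finishes the proof.
\end{proof}

\begin{rem}
Part (b) of Theorem~\ref{thm:main} does not extend to all rectangles. Both rows of the $4\times2$ identity are $(1,3,3,1)$, while the two outer rows of the $4\times3$ identity are $(0,2,2,0)$.
\end{rem}

\end{document}
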